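\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\N{\mathcal{N}}
\def\HH{\mathcal{H}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\bu{\mathbf{u}}
\def\bR{\mathbf{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\ran{\operatorname{ran}}
\begin{document}

\title[]{Estimation of a hidden Markov chain when the noise is unknown and serially dependent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider observations $Y_i=X_i+\eps_i$, where $(X_i)$ is a stationary Markov chain and $(\eps_i)$ is a stationary noise independent of the chain. Neither the distribution nor the dependence structure of the noise is known. We only require that it forget its past faster than the chain does. We prove that the chain is then identifiable, up to translation, in a large class of reversible chains which contains the usual scalar diffusions. The threshold on the mixing rate is sharp. For generic transition densities of regularity $\beta$ on an interval, reversible or not, a minimum contrast estimator has an $L^2$ risk of order $(\ln\ln n/\ln n)^{2\beta}$. This rate is minimax even for a known i.i.d. Gaussian noise. The same estimator converges polynomially when the noise is ordinary smooth.
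\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
Y_i=X_i+\eps_i,\qquad i=1,\dots,n,
\end{equation}
where $(X_i)$ is a real stationary Markov chain and $(\eps_i)$ is a stationary process independent of $(X_i)$. We want to recover the transition of the chain without a parametric model.

When the $\eps_i$ are i.i.d. with a known density, this problem was treated by \cite{clem} and \cite{lacour08,lacour08b}. The rates are those of bivariate deconvolution. Two assumptions on the noise limit the use of these results: its law must be known, and its values must be independent.

The first assumption has since been removed. \cite{gr16} identify the model with an unknown i.i.d. noise when the chain takes finitely many values. \cite{gll20} extend this to general chains with light tails, and \cite{gll22} obtain logarithmic rates. These works rest on the second assumption. If $\Phi$ is the characteristic function of $(Y_1,Y_2)$, independence removes the noise from the ratio $\Phi(u,v)/(\Phi(u,0)\Phi(0,v))$. The operator methods of \cite{hs08} and \cite{abb17} also rely on conditionally independent measurements. Serially dependent noises have been studied in econometrics under structural models. \cite{hms19} add an ARMA noise to a unit root process, and \cite{zhou23} takes both components to be Markov. We know of no nonparametric result for a dependent noise on which no model is imposed.

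Our aim is to show that both assumptions can be replaced by a separation of time scales: \emph{the noise forgets its past faster than the chain}. The noise need not be Markov or linear. It need not have moments or a density, and its characteristic function may vanish. We prove two main results.

The first concerns reversible chains on the real line. If $\lambda$ is the second largest modulus of an eigenvalue of the chain, every noise with strong mixing coefficients $o(\lambda^k)$ can be separated from it, under explicit conditions on the chain. The statement is false with $O(\lambda^k)$. The conditions hold for scalar diffusions with discrete spectrum and bounded volatility, and for the three examples of \cite{lacour08}.

The second concerns smooth transition densities on $[0,1]$, without reversibility. For generic such densities we obtain the rate $(\ln\ln n/\ln n)^{2\beta}$, uniformly over the noise, and we prove that it cannot be improved even when the noise is known, i.i.d. and Gaussian. For ordinary smooth noise the rate is polynomial.

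The difficulty is the following. A distant observation is correlated with the present through the chain rather than through the noise, so it can serve as an instrument. But it only carries the eigenfunctions which decay more slowly than the noise, and there may be just one. All the others are hidden by the noise at every long lag, so subsampling does not bring us back to the i.i.d. case. We show that, thanks to the Markov property, the slow eigenfunctions determine the whole transition.

Several tools are borrowed. Lagged instruments are classical in linear models (\citealp{gh86}), and cancelling a noise in a ratio of Fourier transforms goes back to \cite{kot67}. The first eigenfunction is used for directly observed diffusions by \cite{hst98} and \cite{ghr04}. Our identities \eqref{cross} have the form of the cross relations of multichannel blind deconvolution (\citealp{xltk95}). Deducing Lipschitz stability from uniqueness and compactness is common in inverse problems (see \citealp{su09}). The polynomial extrapolation of a Fourier transform, and the rate which it gives for a known noise, are due to \cite{meister07}.

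Section 2 gives the notations and the assumptions, and Section 3 defines the estimator. The results are stated in Section 4 and illustrated in Section 5. Section 6 contains the proofs.

\section{Notations and Assumptions}

All processes are indexed by $\mathbb{Z}$. A \emph{model} is a pair formed by the law of the chain and the law of the noise. When two models are compared, the objects attached to the second one carry a tilde.

The Fourier transform of a function or a measure is $g^*(u)=\int e^{iux}g(dx)$, and similarly in dimension 2. Functions on $[0,1]$ or $[0,1]^2$ are extended by zero in Fourier transforms and convolutions. We write $\|\cdot\|$ for the $L^2$ norm with respect to Lebesgue measure, and $H^\beta$ for the Sobolev space on $(0,1)$ or $(0,1)^2$. The stationary law of the chain is $\pi$ and its transition operator is $Ph(x)=\E[h(X_1)\mid X_0=x]$.

For the noise we put $q^*(u)=\E e^{iu\eps_0}$, $Q^*(u,v)=\E e^{i(u\eps_0+v\eps_1)}$ and
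$$\alpha(k)=\sup\{|\mathbb{P}(A\cap B)-\mathbb{P}(A)\mathbb{P}(B)|:\ A\in\sigma(\eps_i,i\leq0),\ B\in\sigma(\eps_i,i\geq k)\}.$$
Two complex variables bounded by 1 and measurable with respect to these two $\sigma$-fields have a covariance of modulus at most $16\alpha(k)$. For $0<\theta<1$ and $M\geq1$, let $\N(\theta,M)$ be the set of laws of stationary processes such that
$$\alpha(k)\leq M\theta^k\quad(k\geq1),\qquad \mathbb{P}(|\eps_0|>M)\leq 1/16 .$$
The second condition only fixes a scale. It implies that $|Q^*|\geq1/2$ on $[-\nu,\nu]^2$, where $\nu=1/(8M)$.

Our first set of assumptions concerns chains on the real line.
\begin{description}
\item[A1] The chain is reversible and $\pi$ is not a Dirac mass. The operator $P$ is compact and one-to-one on $L^2(\pi)$, and its norm $\lambda$ on centered functions is less than 1.
\end{description}
Let $\HH$ be the sum of the eigenspaces of $P$ for $\lambda$ and $-\lambda$.
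\begin{description}
\item[A2] There is $\eta>0$ such that $\int(1+|\vp|^2)e^{\eta|x|}d\pi<\infty$ for all $\vp\in\HH$.
\item[A3] For every real eigenfunction $\psi$ of $P$ with eigenvalue different from 1, there is a real $\vp\in\HH$ such that
\begin{equation}\label{coupling}
(\vp\psi\pi)*\pi\neq(\vp\pi)*(\psi\pi).
\end{equation}
\end{description}
Let $X,X'$ be independent with law $\pi$. Then \eqref{coupling} means that
$$\E\big[(\vp(X)-\vp(X'))(\psi(X)-\psi(X'))\mid X+X'\big]$$
is not almost surely zero. The role of A3 is to exclude chains which are themselves the sum of a slow part and a fast part.

The second set concerns chains on an interval. Fix $\beta>2$ and $0<\lambda_0<1$.
\begin{description}
\item[B1] The chain has values in $[0,1]$. The pair $(X_0,X_1)$ has a density $F\in H^\beta$, which is positive on $[0,1]^2$.
\end{description}
We then denote by $f$ the stationary density, by $\Pi(x,y)=F(x,y)/f(x)$ the transition density and by $P^\dagger$ the transition operator of the time-reversed chain. Let $\mathcal S$ (resp. $\mathcal S^\dagger$) be the sum of the generalized eigenspaces of $P$ (resp. $P^\dagger$) for the eigenvalues of modulus larger than $\lambda_0$.
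\begin{description}
\item[B2] There are real functions $\vp\in\mathcal S$ and $\psi\in\mathcal S^\dagger$, both strictly monotone near $0$, with $\vp(0)\neq\vp(1)$.
\end{description}
Proposition \ref{generic} shows that B2 holds generically. A set $\K$ of densities $F$ is called \emph{admissible} if it is bounded in $H^\beta$, closed in $C^1([0,1]^2)$, and if all its elements satisfy B1--B2. Such a set is compact in $C^1$.

\section{Estimation procedure}

\subsection{The contrast}
Let $\mu$ be the probability on $\R$ with an atom of mass $1/2$ at $0$ and, elsewhere, a density proportional to $(1+|u|)^{-1}\ln^{-2}(e+|u|)$. For integers $0=t_0<t_1<t_2<t_3\leq J$ and $\xi\in\R^4$, put
$$\Phi_t(\xi)=\E\exp\Big(i\sum_{j=0}^3\xi_jY_{t_j}\Big),\qquad
\hat\Phi_t(\xi)=\frac1{n-J}\sum_{l=1}^{n-J}\exp\Big(i\sum_{j=0}^3\xi_jY_{l+t_j}\Big).$$
Two such families are compared through
$$d_J(\Phi,\tilde\Phi)=\max_t\|\Phi_t-\tilde\Phi_t\|_{L^2(\mu^{\otimes4})}.$$
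Because of the atom, $d_J$ also controls the marginals of dimension less than four. We take $J=\lceil(\ln n)^2\rceil$. The contrast of a candidate model is $d_J(\hat\Phi,\tilde\Phi)$, where $\tilde\Phi$ is computed under this model.

\subsection{Estimation of the transition}
Let $\K$ be a class of chains. Our estimator is a model of $\K\times\N(\theta,M)$ which minimizes the contrast up to $1/n$. We choose it in a fixed countable $d_J$-dense subset, so that it is measurable. When $\K$ is admissible, $\hat F$ and $\hat\Pi$ denote the densities of the selected chain. No bandwidth has to be chosen.

\section{Results}

We begin with identifiability.

\begin{thm}\label{ident}
Consider two models whose chains satisfy A1--A3 and whose noises satisfy
$$\alpha(k)=o(\lambda^k),\qquad\tilde\alpha(k)=o(\tilde\lambda^k).$$
If $(Y_i)$ and $(\tilde Y_i)$ have the same four-dimensional marginals, there is $c\in\R$ such that $(\tilde X_i)$ has the law of $(X_i+c)$. If $(Y_i)$ and $(\tilde Y_i)$ have the same law, then moreover $(\tilde\eps_i)$ has the law of $(\eps_i-c)$.
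\end{thm}

The condition on the noise is sharp at every chain. Let $X$ satisfy A1--A3 and let $X'$ be an independent copy. The chains $X$ and $2X'$ both satisfy A1--A3 with the same $\lambda$, and their mixing coefficients are at most $\lambda^k$. In the sum $X+2X'$, either one can be called the noise. So $o(\lambda^k)$ cannot be replaced by $O(\lambda^k)$.

Assumption A3 cannot be dropped either. Let $U$ and $V$ be independent symmetric chains on $\{0,1\}$, with second eigenvalues $1>\lambda>\lambda'>0$. The chain $2U+V$ satisfies A1--A2. Observed without noise, it has the law of the chain $2U$, which satisfies A1--A3, observed with the fast noise $V$.

For an i.i.d. noise, Theorem \ref{ident} and the results of \cite{gll20} do not contain each other. We need reversibility and injectivity, but only one exponential moment, whereas they need an entire Laplace transform of order less than 3.

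\begin{cor}\label{consist}
Let $\K$ be a weakly compact set of laws of chains, each satisfying A1--A3 with $\lambda>\theta$, and no two of which are translates. If the true model belongs to $\K\times\N(\theta,M)$, the estimated law of the chain converges weakly to the true one, in probability.
\end{cor}

We now turn to the rates. The gap between the two time scales is measured by
$$\kappa=1-\frac{\ln\lambda_0}{\ln\theta},\qquad 0<\theta<\lambda_0<1 .$$

\begin{thm}\label{upper}
Let $\K$ be admissible, $\theta<\lambda_0$ and $0<\tau<\kappa^2$. There is $C>0$ such that, for $n$ large enough and uniformly over the models of $\K\times\N(\theta,M)$,
\begin{equation}\label{lograte}
\E\|\hat\Pi-\Pi\|^2\leq C\Big(\frac{\ln\ln n}{\ln n}\Big)^{2\beta}
\end{equation}
and
\begin{equation}\label{oracle}
\E\|\hat\Pi-\Pi\|^2\leq C\inf_{m\geq1}\Big\{m^{-2\beta}+\frac{m^2}{n^{\tau}\min_{[-m,m]^2}|Q^*|^2}\Big\}.
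\end{equation}
\end{thm}

Bound \eqref{oracle} is the usual trade-off of bivariate deconvolution, with $n^\tau$ in place of $n$. It involves the true $Q^*$, which the estimator does not know. Optimizing in $m$ gives the following rates.

\begin{cor}\label{rates}
Under the assumptions of Theorem \ref{upper}:
\begin{itemize}
\item if $|Q^*(u,v)|\geq k_0(1+|u|+|v|)^{-2\gamma}$, then
$$\E\|\hat\Pi-\Pi\|^2\leq Cn^{-\tau\frac{2\beta}{2\beta+4\gamma+2}};$$
\item if $|Q^*(u,v)|\geq k_0\exp(-b|u|^s-b|v|^s)$, then
$$\E\|\hat\Pi-\Pi\|^2\leq C(\ln n)^{-2\beta/s}.$$
\end{itemize}
\end{cor}

With $\tau=1$, these are the rates that \cite{lacour08} obtains for a known i.i.d. noise. If the noise is finitely dependent, $\theta$ can be taken arbitrarily small, and then $\tau$ is arbitrarily close to 1.

The next result shows that \eqref{lograte} is optimal.

\begin{thm}\label{lower}
Suppose that $\K$ has a nonempty interior, for the $H^\beta$ norm, in the set of densities satisfying B1. Let the noise be i.i.d. $N(0,\sigma^2)$ with $\sigma>0$ known. There is $c>0$ such that, for $n$ large enough and for every estimator $\check\Pi$,
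$$\sup_{F\in\K}\E\|\check\Pi-\Pi\|^2\geq c\Big(\frac{\ln\ln n}{\ln n}\Big)^{2\beta}.$$
\end{thm}

This noise belongs to $\N(\theta,M)$ when $\sigma\leq M/2$. Hence, for an admissible class with nonempty interior, \eqref{lograte} is the minimax rate over $\K\times\N(\theta,M)$. In the worst case, ignoring both the law and the dependence of the noise costs only a constant.

Some limits should be noted. Theorem \ref{upper} assumes that the support and the class $\K$, hence $\beta$, are known. We do not claim that the exponent $\kappa^2$ is optimal, and we do not study the numerical minimization of the contrast.

\section{Examples}

\subsection{Scalar diffusions}
Let $dV_t=b(V_t)dt+\sigma(V_t)dW_t$ be a stationary diffusion on an interval $I$. We suppose that $b$ and $\sigma>0$ are continuous in the interior of $I$, and that each endpoint is inaccessible or instantaneously reflecting.

\begin{prop}\label{diff}
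Assume that the generator has a compact resolvent in $L^2(\pi)$, and that $I$ or $\sigma$ is bounded. Then, for every sampling step $h>0$, the chain $X_i=V_{ih}$ satisfies A1--A3.
\end{prop}

This covers the reflected diffusions of \cite{ghr04}. It also covers the Langevin equations $dV_t=-U'(V_t)dt+\sqrt2\,dW_t$ with $U'^2-2U''\to\infty$ at infinity, for instance with a double-well potential.

\subsection{Autoregressive, Cox-Ingersoll-Ross and stochastic volatility models}
Suppose that A1--A2 hold and that $\HH$ contains $\vp(x)=x-\E X_0$. Then A3 holds too. Indeed, equality in \eqref{coupling} would mean that $(\psi\pi)^*/\pi^*$ has a zero derivative near the origin. This ratio vanishes at the origin, so $\psi=0$ by analyticity.

This applies to the Gaussian AR(1) chain with a nonzero coefficient and to the sampled Cox-Ingersoll-Ross process. Their eigenfunctions are the Hermite and the Laguerre polynomials.

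In the stochastic volatility model $Z_i=U_i^{1/2}\zeta_i$, the variables $\ln Z_i^2$ follow \eqref{model} with $X_i=\ln U_i$ and $\eps_i=\ln\zeta_i^2$. If $(X_i)$ satisfies A1--A3, the volatility is identified up to a scale factor. The sequence $(\zeta_i)$ may be any nonvanishing stationary process which is independent of $(U_i)$ and mixes faster. In particular it may contain further, faster, volatility factors.

\subsection{Non-reversible chains on an interval}

\begin{prop}\label{generic}
Consider the densities $F$ which satisfy B1 and for which $P$ has an eigenvalue $z$ with $\lambda_0<|z|<1$. Among them, those which satisfy B2 with $\vp'(0)\psi'(0)\neq0$ form an open and dense set for the $H^\beta$ norm.
\end{prop}

A small closed ball around any density of this set is admissible and has a nonempty interior. Theorems \ref{upper} and \ref{lower} both apply to it.

For instance, a Gaussian AR(1) noise with an unknown coefficient in $[-\theta,\theta]$ gives the rate \eqref{lograte}. If instead $\eps_i=\zeta_i+\vartheta\zeta_{i-1}$ with i.i.d. standard Laplace variables $\zeta_i$, then
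$$Q^*(u,v)^{-1}=(1+\vartheta^2u^2)(1+(u+\vartheta v)^2)(1+v^2).$$
Here $\gamma=3$, and the rate $n^{-\tau\beta/(\beta+7)}$ can be reached for any $\tau<1$.

\section{Proofs}

The letters $c$ and $C$ stand for constants which may change from line to line.

\subsection{Proof of Theorem \ref{ident}}
Write $\la g,h\ra=\int gh\,d\pi$, without complex conjugation. Let $E_z$ be the orthogonal projection on $\ker(P-z)$, and $E=E_\lambda+E_{-\lambda}$. The ranges of these projections are stable under conjugation, so the form is nondegenerate on them. We use twice the following remark.
\begin{itemize}
\item[(R)] Let $(v_j)$ and $(\tilde v_j)$ span two finite-dimensional spaces with nondegenerate symmetric forms. If $\la v_j,v_l\ra=\la\tilde v_j,\tilde v_l\ra$ for all $j,l$, then $v_j\mapsto\tilde v_j$ extends to a linear bijection which preserves the forms.
\end{itemize}

Choose $\nu_0>0$ such that $\E|e^{iuY_0}-1|\leq1/8$ for $|u|\leq\nu_0$. All frequencies below lie in $[-\nu_0,\nu_0]$. The characteristic function of at most four observations then has modulus at least $1/2$. So do its two factors, coming from the chain and from the noise.

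A \emph{block} $\bu$ of length $p\leq3$ is a list of frequencies $u_1,\dots,u_p$ attached to times $t_1<\dots<t_p=0$. Put
$$a_\bu(x)=\frac{\E[\exp(i\sum_ju_jX_{t_j})\mid X_0=x]}{\E[\exp(i\sum_ju_jX_{t_j})]},\qquad A_k(\bu,v)=\la a_\bu,P^ka_v\ra .$$
For a single frequency, $a_v(x)=e^{ivx}/\pi^*(v)$. If $h\in L^2(\pi)$, then $(h\pi)^*$ is analytic by A2. Hence the functions $a_v$ span a dense subspace of $L^2(\pi)$.

\emph{Step 1: the slowest eigenfunctions.}
By the Markov property, $A_k(\bu,v)$ is the joint characteristic function of the block and of $X_k$, divided by the product of the two separate ones. In particular $1/2\leq|A_k|\leq4$. The same ratio for the noise is $1+O(\alpha(k))$. The product of the two ratios depends only on the law of four observations. Therefore
$$A_k-\tilde A_k=o\big(\max(\lambda,\tilde\lambda)^k\big).$$
On the other hand,
$$A_{2k}(\bu,v)=1+\lambda^{2k}\la Ea_\bu,Ea_v\ra+o(\lambda^{2k}),$$
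and $\la Ea_{-v},Ea_v\ra=\int|Ea_v|^2d\pi$ is positive for some $v$. The same holds in the second model. It follows that $\lambda=\tilde\lambda$ and $\la Ea_\bu,Ea_v\ra=\la\tilde E\tilde a_\bu,\tilde E\tilde a_v\ra$.

By (R), there is a linear bijection $\vp\mapsto\tilde\vp$ from $\HH$ to $\tilde\HH$ which sends $Ea_v$ to $\tilde E\tilde a_v$. It satisfies
\begin{equation}\label{slow}
\la a_\bu,\vp\ra=\la\tilde a_\bu,\tilde\vp\ra\qquad\text{for all blocks $\bu$ and all $\vp\in\HH$.}
\end{equation}

\emph{Step 2: an identity free of noise.}
Let $\bu$ have length at most 2. Denote by $(\bu,k,v)$ the block obtained by placing the frequency $v$ at $k$ time units after $\bu$. By reversibility,
\begin{equation}\label{append}
a_{(\bu,k,v)}=\frac{a_v\,P^ka_\bu}{A_k(\bu,v)}.
\end{equation}
For $\vp\in\HH$, put
$$d_{v,\vp}=(\vp-\la a_v,\vp\ra)a_v,\qquad B_k=\la a_\bu,P^kd_{v,\vp}\ra,$$
and define $\tilde d_{v,\tilde\vp}$ and $\tilde B_k$ in the same way. Then $\la a_{(\bu,k,v)},\vp\ra=\la a_v,\vp\ra+B_k/A_k$. So \eqref{slow} gives $B_k/A_k=\tilde B_k/\tilde A_k$. Since $d_{v,\vp}$ is centered, $B_k=O(\lambda^k)$, and thus
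\begin{equation}\label{gain}
B_k-\tilde B_k=\frac{B_k}{A_k}(A_k-\tilde A_k)=O\big(\lambda^k|A_k-\tilde A_k|\big).
\end{equation}

Next, for $z\neq1$, the functions $E_zd_{v,\vp}$ span $\ker(P-z)$. To see this, let $\psi\in\ker(P-z)$ satisfy $\la\psi,d_{v,\vp}\ra=0$ for all $v$ and $\vp$. Then
$$(\vp\psi\pi)^*\,\pi^*=(\vp\pi)^*(\psi\pi)^*$$
near $0$. By A2 and the Schwarz inequality both sides are analytic, so they agree everywhere. Applying A3 to the real and imaginary parts of $\psi$ gives $\psi=0$.

\emph{Step 3: the other eigenfunctions.}
We claim that, for all $z\neq0$, all $v$ and all blocks $\bu$ of length at most 2,
\begin{equation}\label{match}
\la a_\bu,E_za_v\ra=\la\tilde a_\bu,\tilde E_z\tilde a_v\ra.
\end{equation}
This is clear for $z=1$. The moduli of the other eigenvalues of $P$ and $\tilde P$ form a finite sequence or a sequence decreasing to 0. We argue by induction along it. Let $r$ be one of these moduli, and suppose that \eqref{match} holds for $|z|>r$.

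Then $A_k-\tilde A_k=O(r^k)$, and \eqref{gain} yields $B_k-\tilde B_k=o(r^k)$. In the spectral expansion of $B_k-\tilde B_k$, the eigenvalues of modulus less than $r$ contribute $o(r^k)$. A finite sum $\sum_{|z|\geq r}c_zz^k$ is $o(r^k)$ only if all the $c_z$ vanish. Hence, for $|z|=r$,
\begin{equation}\label{ad}
\la a_\bu,E_zd_{v,\vp}\ra=\la\tilde a_\bu,\tilde E_z\tilde d_{v,\tilde\vp}\ra.
\end{equation}
Take $\bu=(w,2k,u)$ and put $\chi=Ea_w$. By \eqref{append}, as $k\to\infty$,
$$a_{(w,2k,u)}=a_u+\lambda^{2k}d_{u,\chi}+o(\lambda^{2k})\qquad\text{in }L^2(\pi).$$
The same expansion holds in the second model with $\tilde\chi$. We insert these in \eqref{ad}, subtract \eqref{ad} for $\bu=u$, and divide by $\lambda^{2k}$. In the limit,
$$\la E_zd_{u,\chi},E_zd_{v,\vp}\ra=\la\tilde E_z\tilde d_{u,\tilde\chi},\tilde E_z\tilde d_{v,\tilde\vp}\ra .$$
By linearity this holds for all $\chi\in\HH$.

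By Step 2 and (R), there is a form-preserving bijection $V$ from $\ker(P-z)$ to $\ker(\tilde P-z)$ which sends $E_zd_{v,\vp}$ to $\tilde E_z\tilde d_{v,\tilde\vp}$. Then \eqref{ad} says that $VE_za_\bu=\tilde E_z\tilde a_\bu$ for every block of length at most 2. This proves \eqref{match} for $|z|=r$.

\emph{Step 4: conclusion.}
Since $P$ and $\tilde P$ are one-to-one, summing \eqref{match} over $z$ gives $\la a_u,a_v\ra=\la\tilde a_u,\tilde a_v\ra$. This means that $\varrho=\tilde\pi^*/\pi^*$ satisfies $\varrho(u+v)=\varrho(u)\varrho(v)$ near 0. As $\varrho$ is continuous and $\varrho(-u)=\overline{\varrho(u)}$, we get $\varrho(u)=e^{icu}$ near 0, with $c$ real.

Summing \eqref{match} with weights $z$ gives $A_1(u,v)=\tilde A_1(u,v)$. So $(\tilde X_0,\tilde X_1)$ and $(X_0+c,X_1+c)$ have the same characteristic function near 0. By A2 they have the same law, and hence so do the two chains.

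Finally, the characteristic function of $(X_1,\dots,X_p)$ is analytic, so it is nonzero on a dense set. Dividing by it proves the assertion on the noise. \qed

\subsection{Proof of Corollary \ref{consist}}\label{sto}
The mixing coefficients of $(Y_i)$ are at most the sums of those of the chain and of the noise (see \citealp{bradley}). They decrease geometrically, so $\E|\hat\Phi_t(\xi)-\Phi_t(\xi)|^2\leq CJ/n$. There are at most $J^3$ values of $t$. Hence the variable $\Delta=2d_J(\hat\Phi,\Phi)+1/n$ satisfies
\begin{equation}\label{Delta}
\E\Delta^2\leq C(\ln n)^8/n .
\end{equation}
By the triangle inequality, the selected model is at $d_J$-distance at most $\Delta$ from the true one.

It is therefore enough to consider a deterministic sequence of models of $\K\times\N(\theta,M)$ whose $d_J$-distance to the true model tends to 0. The four-dimensional marginals of their observations converge weakly to the true ones. The chains are tight, and therefore so are the noises. The bound $\alpha(k)\leq M\theta^k$ is preserved by weak limits, since it can be tested on continuous functions of finitely many coordinates. By Theorem \ref{ident}, every limit point has the true chain. \qed

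\subsection{Proof of Theorem \ref{upper}}\label{setting}
We bound $\|\tilde F-F\|$ for two models of $\K\times\N(\theta,M)$ such that
\begin{equation}\label{close}
d_J(\Phi,\tilde\Phi)\leq\Delta\leq1,\qquad J\geq C\ln(e/\Delta).
\end{equation}
As $\K^2$ is compact in $C^1$, it suffices to do so when $(F,\tilde F)$ lies in a neighborhood of a fixed pair $(F_0,\tilde F_0)\in\K^2$. All constants are uniform on this neighborhood and over the two noises.

Let $\vp_0,\psi_0$ be given by B2 for $F_0$. Choose $\theta_1\in(\theta,\lambda_0)$ which is not the modulus of an eigenvalue of $P_0$ or $\tilde P_0$, and such that $\kappa_1=1-\ln\lambda_0/\ln\theta_1$ satisfies $\kappa_1^2>\tau$. Choose $\lambda_1>\lambda_0$ such that $P_0$ has no eigenvalue with modulus in $(\lambda_0,\lambda_1]$.

Let $S$ and $S_1$ be the Riesz projections of $P$ for $\{|z|>\theta_1\}$ and $\{|z|>\lambda_1\}$. Let $S^\dagger$ and $S_1^\dagger$ be those of $P^\dagger$. On a small neighborhood they depend continuously on $F$. The Cauchy formula on the two circles gives
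\begin{equation}\label{riesz}
\|P^k(I-S)\|\leq C\theta_1^k,\qquad\|P^{-1}S\|\leq C,\qquad\|P^{-k}S_1\|\leq C\lambda_0^{-k}.
\end{equation}
The operator $P$ is bounded from $L^2$ to $H^\beta$, because $H^\beta$ is an algebra and $f$ is bounded below. Therefore
\begin{equation}\label{smooth}
\|h\|_{H^\beta}\leq C\|h\|\qquad\text{for }h\in\ran S.
\end{equation}
The same facts hold for $P^\dagger$. Those which do not involve $S_1$ also hold for $\tilde P$ and $\tilde P^\dagger$.

Put $\vp=S_1\vp_0$ and $\psi=S_1^\dagger\psi_0$. These real functions are bounded in $H^\beta$, and they tend to $\vp_0$ and $\psi_0$ in $C^1$ as $F\to F_0$. Given two functions $\tilde\vp$ and $\tilde\psi$, we let $(h,\tilde h)$ range over
$$(1,1),\quad(\vp,\tilde\vp),\quad(\psi,\tilde\psi),\quad(\vp\psi,\tilde\vp\tilde\psi).$$
We write $hF$ for the function $h(y)F(x,y)$.

\begin{prop}\label{extract}
Assume \eqref{close} and put $\delta=\Delta^{\kappa_1^2}$. There are complex functions $\tilde\vp,\tilde\psi$, bounded by $C$ in $H^\beta$, such that
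\begin{align}
\|q^*(hf)^*-\tilde q^*(\tilde h\tilde f)^*\|_{L^2(\mu)}&\leq C\delta\qquad(h=1,\vp,\psi,\vp\psi),\label{ext1}\\
\|Q^*(hF)^*-\tilde Q^*(\tilde h\tilde F)^*\|_{L^2(\mu^{\otimes2})}&\leq C\delta\qquad(h=1,\vp).\label{ext2}
\end{align}
\end{prop}

Define the differences $g_h=\tilde h\tilde f-hf$ and $G_h=\tilde h\tilde F-hF$, and put
\begin{equation}\label{cross}
\begin{aligned}
R_h&=f*(\tilde h\tilde f)-(hf)*\tilde f=f*g_h-(hf)*g_1,\\
\bR&=F*(\tilde\vp\tilde F)-(\vp F)*\tilde F=F*G_\vp-(\vp F)*G_1.
\end{aligned}
\end{equation}

\begin{prop}\label{stab}
If the neighborhood is small enough, then
$$\D:=\sum_h\|g_h\|+\|G_1\|+\|G_\vp\|\leq C\Big(\sum_h\|R_h'\|+\|\partial_1\partial_2\bR\|\Big).$$
\end{prop}

We deduce the theorem from these two results. After extension by zero, the distributional derivatives of $hf$ and $\tilde h\tilde f$ are measures of bounded total variation. So are the derivatives $\partial_1\partial_2$ of $hF$ and $\tilde h\tilde F$. It follows that
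$$|wR_h^*(w)|\leq C(|g_h^*|+|g_1^*|)(w),\qquad|w_1w_2\bR^*(w)|\leq C(|G_\vp^*|+|G_1^*|)(w).$$
Extension by zero is bounded in $H^{1/4}$ (\citealp{grisvard}, Section 1.4.4). By interpolation between $L^2$ and $H^\beta$, each $g_h$ and $G_h$ has an $H^{1/4}$ norm at most $C\D^{1-1/(4\beta)}$. Thus, for $m\geq1$, the frequencies outside $[-m,m]$ or $[-m,m]^2$ contribute at most
$$Cm^{-1/4}\D^{1-1/(4\beta)}\leq\D/2+Cm^{-\beta}$$
to the bound of Proposition \ref{stab}. Consequently
\begin{equation}\label{low}
\D\leq Cm^{-\beta}+C\sum_h\|wR_h^*\|_{L^2([-m,m])}+C\|w_1w_2\bR^*\|_{L^2([-m,m]^2)}.
\end{equation}

Let $e_h$ be the function whose norm is bounded in \eqref{ext1}. The second noise cancels in the identity
$$q^*R_h^*=e_1\,(\tilde h\tilde f)^*-e_h\,\tilde f^*.$$
Hence $(1+|w|)|q^*R_h^*|\leq C(|e_1|+|e_h|)$. The same computation applies to $\bR$, with \eqref{ext2}. We obtain
\begin{equation}\label{small}
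\begin{aligned}
\|(1+|w|)\,q^*R_h^*\|_{L^2(\mu)}&\leq C\delta,\\
\|(1+|w_1w_2|)\,Q^*\bR^*\|_{L^2(\mu^{\otimes2})}&\leq C\delta.
\end{aligned}
\end{equation}
On $[-m,m]$, Lebesgue measure is at most $Cm\ln^2(e+m)\,\mu$. So \eqref{low} gives
\begin{equation}\label{det1}
\|\tilde F-F\|\leq Cm^{-\beta}+C\,\frac{\delta\,m\ln^2(e+m)}{\min_{[-m,m]^2}|Q^*|}.
\end{equation}
We can also use \eqref{small} only on $[-\nu,\nu]$ and $[-\nu,\nu]^2$, where $|q^*|$ and $|Q^*|$ are at least $1/2$. Lemma \ref{extrap} and \eqref{low} then give
\begin{equation}\label{det2}
\|\tilde F-F\|\leq Cm^{-\beta}+Cm^3\big((4m/\nu)^{Cm}\delta+e^{-m}\big).
\end{equation}
After covering $\K^2$ by finitely many neighborhoods, both bounds hold on all of $\K^2$ with $\delta=\Delta^{\tau_1}$, for some $\tau_1\in(\tau,1)$.

We apply them to the true model and the selected one, with $\Delta$ as in Subsection \ref{sto}. Bound \eqref{Delta} is uniform on $\K$, because the transition densities are uniformly bounded below. Since $\Delta\geq1/n$, the condition on $J$ in \eqref{close} holds for large $n$. If $\Delta>1$, we simply use $\|\hat F-F\|\leq C$. In all cases $\|\hat\Pi-\Pi\|\leq C\|\hat F-F\|$.

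For $m\leq n$, inequality \eqref{det1} and the bound $\E\Delta^{2\tau_1}\leq C((\ln n)^8/n)^{\tau_1}$ give \eqref{oracle}. For $m>n$, the expression in braces in \eqref{oracle} exceeds 1 and there is nothing to prove.

For \eqref{lograte}, note that $\mathbb{P}(\Delta>n^{-1/4})\leq C(\ln n)^8/\sqrt n$. On the complementary event we use \eqref{det2} with $m=c\ln n/\ln\ln n$. For $c$ small enough, its second term is negligible. \qed

\subsection{Proof of Proposition \ref{extract}}
For $j\geq1$, $h\in L^2$ and $b\in L^2(\mu)$, put
$$\Psi_j^h(u,w)=\E[e^{i(uY_{-j}+wY_0)}h(X_0)],\qquad Wb(x)=\int e^{ivx}q^*(v)b(v)\mu(dv).$$
Write $|b|$ for the norm of $b$ in $L^2(\mu)$. We factor the characteristic functions into a chain part and a noise part. The covariance inequality applies to the noise, and the Markov property and \eqref{riesz} apply to the chain. Uniformly in $j,k,u,w$, this gives
\begin{gather}
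\int\E[e^{i(uY_{-j}+wY_0+vY_k)}]\,b(v)\mu(dv)=\Psi_j^{P^kSWb}(u,w)+O(\theta_1^k|b|),\label{future}\\
\int\Psi_j^h(u,w)\,b(u)\mu(du)=q^*(w)\big(hf\,(P^\dagger)^jS^\dagger Wb\big)^*(w)+O(\theta_1^j|b|\,\|h\|_\infty).\label{past}
\end{gather}
The same formulas hold in the second model.

By \eqref{smooth} and Lemma \ref{lowfreq},
\begin{equation}\label{coerc}
\|q^*(gf)^*\|_{L^2(\mu)}\geq c\|g\|\qquad\text{for $g\in\ran S$ or $g\in\ran S^\dagger$,}
\end{equation}
and likewise in the second model. Every linear form on $\ran S$ is $h\mapsto\int ghf$ for some $g\in\ran S^\dagger$, and
$$\int g\,(SWb)\,f=\int q^*(gf)^*\,b\,d\mu .$$
So \eqref{coerc} shows that the adjoint of $SW:L^2(\mu)\to\ran S$ is bounded below. Hence $SW$ is onto and has a right inverse of norm at most $C$. The same is true of $S^\dagger W$.

Let $k=1+\lfloor\ln\Delta/\ln\theta_1\rfloor$. Choose $b$ with $SWb=P^{-k}\vp$ and $|b|\leq C\lambda_0^{-k}$. With this same $b$, define $\tilde\vp=\tilde P^k\tilde S\tilde Wb$. We compare \eqref{future} in the two models. For $j+k<J$, the Schwarz inequality gives
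\begin{equation}\label{Psi}
\|\Psi_j^\vp-\tilde\Psi_j^{\tilde\vp}\|_{L^2(\mu^{\otimes2})}\leq C\lambda_0^{-k}(\Delta+\theta_1^k)\leq C\Delta_1,\qquad\Delta_1=\Delta^{\kappa_1}.
\end{equation}
The same bound holds for $\Psi_j^1-\tilde\Psi_j^1$, directly from \eqref{close}.

Since $\Psi_1^h=Q^*(hF)^*$, this proves \eqref{ext2}. Taking $u=0$ proves \eqref{ext1} for $h=1$ and $h=\vp$. In particular $\tilde q^*(\tilde\vp\tilde f)^*$ is bounded in $L^2(\mu)$. As $\tilde\vp\in\ran\tilde S$, \eqref{coerc} and \eqref{smooth} show that $\|\tilde\vp\|_{H^\beta}\leq C$.

Now let $j=1+\lfloor\ln\Delta_1/\ln\theta_1\rfloor$. Then $j+k<J$ by \eqref{close}. Choose a new $b$ with $S^\dagger Wb=(P^\dagger)^{-j}\psi$ and $|b|\leq C\lambda_0^{-j}$, and define $\tilde\psi=(\tilde P^\dagger)^j\tilde S^\dagger\tilde Wb$. We compare \eqref{past} in the two models, first for $h=1$ and then for $h=\vp$, using \eqref{Psi}. This gives \eqref{ext1} for $\psi$ and $\vp\psi$, with the bound
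$$C\lambda_0^{-j}(\Delta_1+\theta_1^j)\leq C\Delta_1^{\kappa_1}=C\delta .$$
The $H^\beta$ norm of $\tilde\psi$ is bounded in the same way as that of $\tilde\vp$. \qed

\subsection{Proof of Proposition \ref{stab}}
We use the following standard fact. Let $T$ be the sum of an operator which is bounded below and of a compact operator. Then every bounded sequence $(x_l)$ with $Tx_l\to0$ has a convergent subsequence. In particular $T$ is bounded below if it is one-to-one.

If $g\in H^1(0,1)$ is extended by zero, its derivative is the measure
\begin{equation}\label{atoms}
g(0)\delta_0-g(1)\delta_1+g'(x)\,dx.
\end{equation}
Convolution with the last term is a compact operator from $L^2(0,1)$ to $L^2(0,2)$.

In Steps 1 and 2 we take $(f,\vp,\psi)=(f_0,\vp_0,\psi_0)$. Put
$$K(x,y)=f(x)f(y)(\vp(x)-\vp(y))(\psi(x)-\psi(y)).$$
For a real analytic function $\rho$, put $I(x)=\int_0^xK(x,x-t)\rho(t)dt$. If $\rho\not\equiv0$, then for small $x>0$ the integrand has a constant sign by B2, and $I(x)\neq0$.

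\emph{Step 1: uniqueness.}
Let $\tilde f$ be a positive continuous density on $[0,1]$ and let $\tilde\vp,\tilde\psi$ be continuous. We show that if all the $R_h$ vanish, then $(\tilde f,\tilde\vp,\tilde\psi)=(f,\vp,\psi)$.

Lemma \ref{rational}, with $a=\tilde f$, provides $c$ and $\rho$ such that, for the four functions $h$,
$$(\tilde h\tilde f)(x)=c\,(hf)(x)+\int_0^x\rho(t)(hf)(x-t)dt,\qquad 0\leq x\leq1 .$$
Taking $h=1$ and $x=0$ shows that $c>0$. We substitute these formulas in the identity $\tilde f\cdot(\tilde\vp\tilde\psi\tilde f)=(\tilde\vp\tilde f)\cdot(\tilde\psi\tilde f)$ and obtain
$$2cI(x)+\int_0^x\!\!\int_0^xK(x-t,x-t')\rho(t)\rho(t')\,dt\,dt'=0 .$$
For small $x$ and $t'<t$, monotonicity gives $|K(x-t,x-t')|\leq C|K(x,x-t)|$. So the double integral has modulus at most $C|I(x)|\int_0^x|\rho|$. If $\rho\not\equiv0$, this is a contradiction as $x\to0$. Hence $\rho\equiv0$, and $c=1$ because $f$ and $\tilde f$ are densities.

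\emph{Step 2: linearized uniqueness.}
For $\mathbf g=(\mathbf g_1,\mathbf g_\vp,\mathbf g_\psi,\mathbf g_{\vp\psi})\in L^2(0,1)^4$, define
$$T\mathbf g=\big((f*\mathbf g_h-(hf)*\mathbf g_1)'\big)_{h=\vp,\psi,\vp\psi}.$$
In the component $h$, the atoms in \eqref{atoms} contribute $f(0)(\mathbf g_h-h(0)\mathbf g_1)$ on $(0,1)$. On $(1,2)$ they contribute the translate of $-f(1)(\mathbf g_h-h(1)\mathbf g_1)$. This part of $T$ is bounded below, since $\vp(0)\neq\vp(1)$. The rest is compact.

Suppose that $T\mathbf g=0$, that $\mathbf g_1$ is real with $\int\mathbf g_1=0$, and that
\begin{equation}\label{tangent}
\mathbf g_{\vp\psi}-\vp\,\mathbf g_\psi-\psi\,\mathbf g_\vp+\vp\psi\,\mathbf g_1=0.
\end{equation}
The functions $f*\mathbf g_h-(hf)*\mathbf g_1$ have compact support and zero derivative, so they vanish. Lemma \ref{rational} with $a=\mathbf g_1$ expresses each $\mathbf g_h$ through the same $c$ and $\rho$. Then \eqref{tangent} reads $I(x)/f(x)=0$, so $\rho\equiv0$. Finally $c=\int\mathbf g_1=0$. Thus $\mathbf g=0$.

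\emph{Step 3: the one-dimensional bound.}
We prove that, on a small enough neighborhood,
\begin{equation}\label{onedim}
\D_1:=\sum_h\|g_h\|\leq C\sum_h\|R_h'\|.
\end{equation}
Otherwise there is a sequence along which $(f,\vp,\psi)\to(f_0,\vp_0,\psi_0)$ in $C^1$, $\D_1>0$ and $\sum_h\|R_h'\|/\D_1\to0$. The triples $(\tilde f,\tilde\vp,\tilde\psi)$ are bounded in $H^\beta$, so we may assume that they converge in $C^1$. Since $\D_1$ is bounded, all the $R_h$ vanish in the limit. By Step 1, $(\tilde f,\tilde\vp,\tilde\psi)$ also tends to $(f_0,\vp_0,\psi_0)$.

The derivative measures of the functions $hf$ converge in total variation. So the normalized vectors $\mathbf g=(g_h/\D_1)_h$ satisfy $T\mathbf g\to0$, where $T$ is the operator of Step 2. A subsequence therefore converges in $L^2$ to a nonzero element of $\ker T$, whose first component is real with zero integral. Moreover
$$g_{\vp\psi}-\vp g_\psi-\psi g_\vp+\vp\psi g_1=\tilde f(\tilde\vp-\vp)(\tilde\psi-\psi)=(g_\vp-\vp g_1)(\tilde\psi-\psi).$$
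The right-hand side is $o(\D_1)$ in $L^2$, so the limit satisfies \eqref{tangent}. This contradicts Step 2 and proves \eqref{onedim}.

Since $\tilde f(\tilde\vp-\vp)=g_\vp-\vp g_1$, we also have $\|\tilde\vp-\vp\|\leq C\D_1$.

\emph{Step 4: the joint density.}
For $g\in H^1(0,1)$ and real $a\in L^2(0,1)$, put
$$U_ga=\big(g*(\vp a)-(\vp g)*a\big)'.$$
By \eqref{atoms}, $\|U_ga\|\leq C\|g\|_{H^1}\|a\|$.

First take $g=F_0(0,\cdot)$ and $\vp=\vp_0$. The atoms contribute $g(0)(\vp-\vp(0))a$ on $(0,1)$, and the translate of $-g(1)(\vp-\vp(1))a$ on $(1,2)$. This part is bounded below and the rest is compact. If $U_ga=0$, Lemma \ref{rational} applied with $h=1$ and $h=\vp$ gives
$$\int_0^x\big(\vp(x)-\vp(x-t)\big)g(x-t)\rho(t)\,dt=0 .$$
The sign argument used for $I$ shows that $\rho\equiv0$, so $a$ is a multiple of $g$. Hence $a\mapsto(U_ga,\int a)$ is one-to-one, and therefore bounded below. This property is stable under small $C^1$ perturbations of $g$ and $\vp$. Thus, for $F$ near $F_0$,
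\begin{equation}\label{Ubelow}
\|a\|\leq C\Big(\|U_{F(0,\cdot)}a\|+\Big|\int a\Big|\Big).
\end{equation}

Put $\bR_0=F*(\vp G_1)-(\vp F)*G_1$. We have $G_\vp=\vp G_1+(\tilde\vp-\vp)\tilde F$, so
$$\|\partial_1\partial_2\bR_0\|\leq\|\partial_1\partial_2\bR\|+C\D_1 .$$
For $0<s<1$,
$$\partial_2\bR_0(s,\cdot)=\int_0^sU_{F(s-x,\cdot)}G_1(x,\cdot)\,dx .$$
As $F\in H^2$, we can differentiate in $s$. For almost every $s$,
$$\partial_1\partial_2\bR_0(s,\cdot)=U_{F(0,\cdot)}G_1(s,\cdot)+\int_0^sU_{\partial_1F(s-x,\cdot)}G_1(x,\cdot)\,dx .$$
Let $N(s)=\|G_1(s,\cdot)\|$ and $k(x)=\|\partial_1F(x,\cdot)\|_{H^1}$, so that $\|k\|\leq C$. Since $\int G_1(s,y)dy=g_1(s)$, inequality \eqref{Ubelow} yields
$$N(s)\leq C\big(\|\partial_1\partial_2\bR_0(s,\cdot)\|+|g_1(s)|\big)+C\int_0^sk(s-x)N(x)\,dx .$$
We multiply by $e^{-As}$ and apply Young's inequality in $L^2(0,1)$. The $L^1$ norm of $e^{-Ax}k(x)$ is at most $C/\sqrt A$, so the last term is absorbed for a large constant $A$. Therefore
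$$\|G_1\|\leq C\big(\|\partial_1\partial_2\bR\|+\D_1\big).$$
Together with $\|G_\vp\|\leq C(\|G_1\|+\D_1)$ and \eqref{onedim}, this proves the proposition. \qed

\subsection{Proof of Theorem \ref{lower}}
Polynomials are dense in $H^\beta$. If a polynomial $p$ has marginals $p_1$ and $p_2$, then $p(x,y)+p_2(x)-p_1(x)$ has equal marginals. After normalization, we can thus find a polynomial $F_0$ in the interior of $\K$. Let $r$ be its degree and $f$ its marginal.

Let $m=\lceil3\ln n/\ln\ln n\rceil$. Counting dimensions, we find a combination $b$ of the functions $\cos(\pi jx)$, $0\leq j\leq m+r+1$, such that $\|b\|=1$ and
$$\int_0^1b(x)\frac{x^l}{f(x)}dx=0,\qquad0\leq l\leq m+r .$$
Then $\int b=0$ and $\|b\|_{H^\beta}\leq Cm^\beta$. For a small constant $\eta>0$, the density
$$F_1(x,y)=F_0(x,y)+\eta m^{-\beta}(2x-1)b(y)$$
belongs to $\K$ and has marginals $f$. Moreover $\|\Pi_1-\Pi_0\|\geq cm^{-\beta}$.

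We compare the two laws of $(Y_1,\dots,Y_n)$. Start the chain at $X_0$ with density $f$, run it up to $X_{n+1}$, and replace $\Pi_0$ by $\Pi_1$ in the first $n$ transitions, one at a time. Let $g$ be the density of the noise. The replacement at step $t$ changes the density of the observations, in $L^1$, by at most
$$C\sup_{x'}\int\Big|\int_0^1b(x)\Pi_0(x,x')g(y-x)\,dx\Big|\,dy .$$
Indeed, we may first convolve the coordinate $x_t$ with $g$, and the other convolutions and integrations are contractions in $L^1$.

By construction, $b\,\Pi_0(\cdot,x')$ is orthogonal to the polynomials of degree at most $m$. A Taylor expansion of $g(y-x)$ in $x$ bounds the last display by
$$C\|g^{(m)}\|_{L^1}/m!\leq C\sigma^{-m}/\sqrt{m!}.$$
The total variation distance is therefore at most $Cn\sigma^{-m}/\sqrt{m!}$, which tends to 0. Le Cam's two-point inequality concludes the proof. \qed

\subsection{Proof of Proposition \ref{diff}}
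The generator $\mathcal L$ is self-adjoint. Its form is $\mathcal E(u)=\frac12\int\sigma^2u'^2d\pi$, defined on all the locally absolutely continuous $u\in L^2(\pi)$ for which the integral is finite. Since $P=e^{h\mathcal L}$, A1 holds and $P$ has the same eigenfunctions as $\mathcal L$.

Let $\mathcal L\psi=-\omega\psi$ with $\omega>0$. The spectrum is discrete, so $\psi$ has finitely many zeros (\citealp{weidmann}, Section 14). If $s'$ and $m'$ are the scale and speed densities, then $(\psi'/s')'=-\omega\psi m'$. So $\psi'/s'$ is strictly monotone beyond the last zero of $\psi$. Hence $\psi$ is strictly monotone near the right endpoint of $I$.

If $I$ is bounded, A2 is clear and Lemma \ref{tail} gives A3.

If $\sigma$ is bounded, we use the argument of \cite{agmon}. Let $\psi$ be any real eigenfunction, possibly constant, and let $t>0$. Put $g_l=t\min(|x|,l)$ and $u_l=e^{g_l}\psi$. Testing the eigenvalue equation against $e^{2g_l}\psi$ gives
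$$\mathcal E(u_l)=\int\big(\omega+\tfrac12\sigma^2g_l'^2\big)u_l^2\,d\pi\leq C\int u_l^2\,d\pi .$$
As the resolvent is compact, the normalized functions $u_l/\|u_l\|_{L^2(\pi)}$ are relatively compact in $L^2(\pi)$. If the norms tended to infinity, these unit vectors would tend to 0 pointwise, which is impossible. So $\int\psi^2e^{2t|x|}d\pi<\infty$ for all $t$. This gives A2, and Lemma \ref{tail} gives A3. \qed

\subsection{Proof of Proposition \ref{generic}}
The set is open by the continuity of the Riesz projections, as in Subsection \ref{setting}.

For density, take a nonzero real $\vp\in\mathcal S$ with $\int\vp f=0$. The real or the imaginary part of an eigenfunction will do. Let $\chi$ be smooth, with $\int\chi f=0$, $\chi(0)\neq\chi(1)$ and $\chi'(0)\neq0$. Put
$$Th=\chi\,\frac{\int h\vp f}{\int\vp^2f},\qquad P_\eta=(I+\eta T)P(I+\eta T)^{-1}.$$
The operator $P_\eta$ fixes the constants and preserves integrals against $f$. The difference $P_\eta-P$ has finite rank and its kernel is $O(\eta)$ in $H^\beta$. So, for small $\eta$, $P_\eta$ is the transition operator of a chain satisfying B1, and $F_\eta\to F$ in $H^\beta$.

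This operator has the same spectrum as $P$, and its space $\mathcal S$ contains $\vp+\eta\chi$. For small $\eta\neq0$, this function takes different values at 0 and 1 and has a nonzero derivative at 0. These conditions are open. It remains to repeat the construction for the time-reversed chain to obtain $\psi$. \qed

\subsection{Technical Lemmas}

\begin{lem}\label{rational}
Let $g,\vp\in C^1([0,1])$ be real, with $g>0$ and $\vp(0)\neq\vp(1)$. Let $a\in L^2(0,1)$ be real, and suppose that $g*b=(\vp g)*a$ for some $b\in L^2(0,1)$. Then there are $c\in\R$ and a real analytic function $\rho$ on $\R$ with the following property. If $h$ is bounded, $b_h\in L^2(0,1)$ and $g*b_h=(hg)*a$, then
$$b_h(x)=c\,(hg)(x)+\int_0^x\rho(t)(hg)(x-t)\,dt\qquad\text{for almost all }x\in(0,1).$$
\end{lem}

\emph{Proof of Lemma \ref{rational}: }
Let $Lu(z)=\int_0^1e^{-zx}u(x)dx$ and $\omega(z)=1+|e^{-z}|$. For $u\in L^1$, we have $Lu(z)=o(\omega(z))$ as $|z|\to\infty$ in $\mathbb C$. This follows by integration by parts for smooth $u$, and by density in general. Hence
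\begin{align*}
zLg(z)&=g(0)-g(1)e^{-z}+o(\omega(z)),\\
zL(\vp g)(z)&=\vp(0)g(0)-\vp(1)g(1)e^{-z}+o(\omega(z)).
\end{align*}
Since $\vp(0)\neq\vp(1)$, the quantity $|z|(|Lg|+|L(\vp g)|)/\omega$ is bounded below for large $|z|$. The meromorphic function $r=La/Lg=Lb/L(\vp g)$ therefore satisfies
$$|r|=\frac{|La|+|Lb|}{|Lg|+|L(\vp g)|}=o(|z|).$$
So $r$ is rational and bounded at infinity, and it is real on the real axis. By partial fractions, it is the Laplace transform on $[0,\infty)$ of a measure $c\delta_0+\rho(t)dt$, where $\rho$ is a real exponential polynomial. Finally $Lb_h=r\,L(hg)$, and we invert the transform. \qed

\begin{lem}\label{lowfreq}
For every $A>0$ there is $c>0$ such that $\|g^*\|_{L^2([-\nu,\nu])}\geq c\|g\|$ whenever $\|g\|_{H^1(0,1)}\leq A\|g\|$.
\end{lem}

\emph{Proof of Lemma \ref{lowfreq}: }
The functions with $\|g\|=1$ and $\|g\|_{H^1}\leq A$ form a compact subset of $L^2$. For each of them $g^*$ is entire and nonzero, so it does not vanish identically on $[-\nu,\nu]$. \qed

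\begin{lem}\label{extrap}
Let $d\leq2$ and let $g$ be supported in $[0,2]^d$, with $\|g\|_{L^1}\leq1$ and $\|g^*\|_{L^2([-\nu,\nu]^d)}\leq\delta$. For $m\geq1$ and $D=\lceil16e^2m\rceil$,
$$\sup_{[-m,m]^d}|g^*|\leq C\big((4m/\nu)^D\delta+e^{-m}\big).$$
\end{lem}

\emph{Proof of Lemma \ref{extrap}: }
Let $p$ be the Taylor polynomial of $g^*$ of total degree less than $D$. On $[-t,t]^d$ we have $|g^*-p|\leq(4et/D)^D$. We expand $p$ in products of Legendre polynomials on $[-\nu,\nu]^d$. The Legendre polynomial of degree $j$ is bounded at $x$ by $(2\max(|x|,1))^j$. Hence
$$\sup_{[-m,m]^d}|p|\leq C(4m/\nu)^D\|p\|_{L^2([-\nu,\nu]^d)}\leq C(4m/\nu)^D\big(\delta+(4e\nu/D)^D\big).$$
It remains to note that $(16em/D)^D\leq e^{-D}$. \qed

\begin{lem}\label{tail}
Let $\pi$ have a positive density on an interval $I$. Let $\vp,\psi\in L^2(\pi)$ be real, continuous in the interior of $I$ and strictly monotone near its right endpoint $x_+$. Suppose that $x_+<\infty$, or that $\int(1+\vp^2+\psi^2)e^{tx}d\pi<\infty$ for all $t>0$. Then \eqref{coupling} holds.
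\end{lem}

\emph{Proof of Lemma \ref{tail}: }
Changing signs if necessary, we may assume that $\vp$ and $\psi$ increase on $[a,x_+)$. Put $K(x,y)=(\vp(x)-\vp(y))(\psi(x)-\psi(y))$. The difference of the two measures in \eqref{coupling} is the image of $\frac12K\,\pi\otimes\pi$ under $(x,y)\mapsto x+y$.

If $x_+<\infty$, then $x+y>a+x_+$ forces $x>a$ and $y>a$. So this image gives a positive mass to $(a+x_+,\infty)$.

If $x_+=\infty$, we show that $\iint Ke^{t(x+y)}d\pi\,d\pi>0$ for large $t$. For $y\geq a+3$, the function $K(a+2,y)$ is bounded below by a positive constant. Thus
$$\Lambda(t):=\int_{y>a+3}K(a+2,y)e^{ty}\,\pi(dy)\geq ce^{t(a+3)}.$$
The region $a+1<x<a+2$, $y>a+3$ contributes at least $ce^{t(a+1)}\Lambda(t)$. Up to symmetry, $K$ can be negative only where $x<a$. For $x<a$ and $y>a+3$,
$$|K(x,y)|\leq C(1+|\vp(x)|)(1+|\psi(x)|)K(a+2,y),$$
so this region contributes at most $Ce^{ta}\Lambda(t)$ in absolute value. The region $x<a$, $y\leq a+3$ contributes at most $Ce^{t(2a+3)}\leq Ce^{ta}\Lambda(t)$. The positive term dominates as $t\to\infty$. \qed

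\end{document}
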